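\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Fuk}{\mathrm{Fuk}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
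\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\tF}{\widetilde{\mathscr{F}}}
\newcommand{\cd}{\check{\partial}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Derived quiver stacks]{Derived quiver stacks and full faithfulness of the mirror functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau, Nan and Tan glued the noncommutative deformation spaces of a collection of Lagrangian immersions into a quiver stack. They proved that the resulting mirror functor is injective on the Floer cohomology of a constant element with any Lagrangian. We study when injectivity can be upgraded to bijectivity.

First, we solve the gluing equations universally. This attaches a dg quiver stack and a mirror functor to the collection without any gluing data, and the functors of Lau--Nan--Tan factor through it. In the polynomial case, each of their stacks is the truncation of a localization of this one. Next, we prove that the new functor is bijective for all separated constant elements, of any rank. Neither the derived structure nor separatedness can be omitted. Finally, we return to the original functor. We describe its cokernel and give a necessary and sufficient condition for bijectivity on all subcollections when the charts are finite over their centers. In dimension at most three, the local part of this condition can be read off from the quiver algebra.
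\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The Maurer--Cartan space of a Lagrangian is built from its Floer generators of degrees one and two. Floer cohomology lives in other degrees as well. It is therefore not clear how much of it is seen by sheaves on such a space, especially after several such spaces have been glued.

Lau, Nan and Tan \cite{LNT} consider a collection $\cL$ of Lagrangian immersions in a symplectic manifold $M$, whose noncommutative deformation spaces are glued by Fukaya isomorphisms into a quiver algebroid stack $\cX$. Their main theorem provides an $A_\infty$ functor $\cF^\cL:\Fuk(M)\to\Tw(\cX)$ which is injective on $\HF^\bullet(K,L)$. Here $L$ is any Lagrangian and $K$ is a direct sum of \emph{constant elements}, that is, members of $\cL$ equipped with a fixed bounding cochain. Homological mirror symmetry asks for a bijection.

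We obtain one by giving the quiver stack a derived structure. Roughly, we call a constant element \emph{separated} if its Floer complex is acyclic on each chart that does not contain it (Definition \ref{def:sep}). We speak of the \emph{polynomial case} when all Floer-theoretic sums are finite, so that the charts are ordinary quiver algebras with relations. Our main result is as follows.

\begin{theorem}[Theorems \ref{thm:univ}, \ref{thm:trunc} and \ref{thm:bij}]\label{thm:main}
Let $\cL$ be a finite collection of graded Lagrangian immersions, each of which has no Floer generator of degree $\leq 0$ other than the units of its components.
\begin{enumerate}
\item There are a dg quiver stack $\fX$ and an $A_\infty$ functor
$$\tF:\Fuk(M)\to\Tw(\fX),$$
whose construction requires no gluing data. Every quiver stack $\cX$ glued from $\cL$ as in \cite{LNT} has a morphism $\pi$ to a localization $\fX_S$ of $\fX$, such that $\cF^\cL=\pi^*\circ\tF$.
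\item In the polynomial case, $\fX_S$ has no cohomology in positive degrees, and $\pi$ identifies $\cX$ with $H^0(\fX_S)$.
\item Over $\fX$ and over each of its localizations, the map
$$\tF:\HF^\bullet(K,L)\longrightarrow H^\bullet\Hom(\tF(K),\tF(L))$$
is bijective for every Lagrangian $L$ and every $K$ split-generated by separated constant elements, of arbitrary rank.
\item In the polynomial case, if one chart covers $\cX$, then over $\fX_S$ the same holds for all constant elements, separated or not.
\end{enumerate}
\end{theorem}

Parts (1) and (3) hold for polynomials, for formal power series, and for convergent series over the Novikov field. We prove (2) and (4) only in the polynomial case. As in \cite{LNT}, we work in the $\mathbb Z$-graded situation, where there is no superpotential. The precise setting is Assumption \ref{ass}.

\subsection{Two obstructions to bijectivity}
One might hope that $\cF^\cL$ itself is always bijective on $\HF^\bullet(K,L)$. This is false, for two independent reasons.

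The first is local. For a Lagrangian sphere of dimension at least two, $\cX$ is a point. The mirror of the sphere is a two-dimensional graded vector space, so it has twice as many endomorphisms as the sphere. The second is global. If two spheres meet transversely at one point, then the mirror of the first sphere has a component on the chart of the second, although the charts do not overlap. See Examples \ref{ex:sphere} and \ref{ex:two}. Theorem \ref{thm:main} shows that the derived structure removes the first obstruction, and that the second is the only one left.

\subsection{Gluing by the universal solution}
In \cite{LNT}, the transition maps, gerbe terms and isomorphisms have to be found by solving equations, and the higher products of the isomorphisms are required to vanish. To lift such a solution to derived charts directly, one would have to choose infinitely many compatible homotopies.

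We instead regard each coefficient of each isomorphism and higher homotopy as a new arrow, and we use the gluing equation to define the differential of these arrows. This makes the stack and the functor easy to construct, but the algebras on the overlaps become very large. The main step is to show that they nevertheless behave as open subsets of each chart (Proposition \ref{prop:open}). Both the identification of the truncation and the bijectivity follow from this.

\subsection{Bijectivity of the underived functor}
We also determine when the derived structure can be dispensed with. Theorem \ref{thm:coker} describes the cokernel of $\cF^\cL$ for any $\cX$. Write $A_i$ for the deformation algebra of $\cL_i$ and $\Gamma_i$ for the corresponding chart of $\fX$.

\begin{theorem}[Theorem \ref{thm:iff}]\label{thm:intro-iff}
In the polynomial case, suppose that each $A_i$ is finite over a finitely generated central subalgebra, and that the overlaps are central localizations. Then the functors $\cF^{\cL'}$, for all $\cL'\subset\cL$, are bijective on $\HF^\bullet(K,L)$ for all constant elements $K$ of $\cL'$ and all $L$, if and only if both of the following hold:
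\begin{enumerate}
\item $H^{<0}(\Gamma_i)=0$ for every $i$;
\item $\HF^\bullet(K',K)=0$ whenever $K$ is a constant element of a chart and $K'$ is a simple constant element outside that chart.
\end{enumerate}
\end{theorem}

For Lagrangians of dimension $n\leq3$ with a cyclic Floer model, we show that the local obstruction at a constant element $V$ of $\cL_i$ vanishes exactly when
$$\Ext^q_{A_i^\op}(V^\vee,A_i)=0\quad\text{for } q\leq n-2$$
(Theorem \ref{thm:low}). This needs no hypothesis on the center. For $n\geq4$, no criterion in terms of $A_i$ and $V$ alone exists in our setting (Example \ref{ex:four}).

\subsection{Related works}
For one Lagrangian, the algebra $A_i$, its dg extension and their mirror functors are due to Cho, Hong and Lau \cite{CHL-nc}, who treated commutative gluing in \cite{CHL-glue}. Hong \cite{Hong} identified $A_i$ with the zeroth cohomology of the Koszul dual of the Floer algebra.

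The closest results on full faithfulness concern a single chart. Under the same grading hypothesis as ours, Hong, Lau and Tan \cite{HLT} prove that the category generated by one immersion is equivalent to the category of dg modules with finite-dimensional cohomology over its formally completed dg algebra. Lau and Tan \cite{LT} prove full faithfulness of the underived functor on the category split-generated by the universal brane, provided that the Floer bimodule complex resolves $A_i$. They verify this for non-Dynkin plumbings of two-spheres, and in dimension three when $A_i$ is 3-Calabi--Yau. The one-chart case of Theorem \ref{thm:main}(3) is a convergent version of the same Koszul duality; see also \cite{Pos}. What is new here is the derived gluing, its comparison with \cite{LNT}, bijectivity for the glued functor, and the necessary and sufficient conditions of Section \ref{sec:under}. For smooth torus fibrations, full faithfulness of the family Floer functor is a theorem of Abouzaid \cite{Ab}.

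Global noncommutative moduli of objects have been studied by Toda \cite{Toda} and Pridham \cite{Pri}. Our universal algebras are cobar constructions, in the spirit of the description of the left adjoint of the dg nerve by Holstein and Lazarev \cite{HL}. Our localizations are derived localizations as in \cite{BCL}. Separatedness is modeled on the orthogonality condition of Bondal and Orlov \cite{BO}. The use of evaluation at the unit as a left inverse comes from \cite{CHL-nc,LNT}.

The paper is organized as follows. Section \ref{sec:stack} sets up dg quiver stacks and their twisted complexes. Section \ref{sec:mirror} constructs $\fX$ and proves Theorem \ref{thm:main}. Section \ref{sec:under} treats the underived functor and gives the counterexamples.

\subsection*{Notations}
We fix a field $\Lambda$, complete for a non-Archimedean absolute value, and a radius $r>0$. There are three main cases. The trivial absolute value with $r=1$ is the \emph{polynomial case}. The trivial absolute value with $r<1$ gives formal power series. The Novikov field with its usual absolute value and $r<1$ gives convergent series.

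Paths are written from left to right, so a path from $v$ to $w$ lies in $e_vRe_w$. This is opposite to \cite{LNT}, whose left modules are our right modules. The span of the trivial paths is $\Lambda^\oplus$. Unadorned tensor products of $\Lambda^\oplus$-modules are taken over $\Lambda^\oplus$. We write $D(R)$ for the derived category of left dg $R$-modules.

\section{Dg quiver stacks}\label{sec:stack}

In this section we describe the algebras that will serve as charts and overlaps. We then recast the stacks of \cite{LNT} as strict diagrams of algebras, a form in which differentials are easy to add.

\subsection{Convergent path algebras}
Consider a graded quiver with finitely many vertices. We single out finitely many arrows of degree zero and call them \emph{coordinates}. The other arrows, possibly infinitely many, are \emph{auxiliary}. For a path $\gamma$, let $\ell(\gamma)$ be the number of coordinates in it. The word that remains after deleting them is the \emph{pattern} of $\gamma$.

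\begin{defn}
The \emph{convergent path algebra} consists of the sums $\sum c_\gamma\gamma$ that involve finitely many patterns and satisfy $|c_\gamma|r^{\ell(\gamma)}\to0$. A \emph{dg path algebra} $R$ is a convergent path algebra with a differential that vanishes on trivial paths and coordinates and is computed termwise by the Leibniz rule.

In the polynomial case, every left dg $R$-module is called \emph{admissible}. In the other cases, a module is admissible if it is finite-dimensional and concentrated in degree zero, paths $\gamma$ in the coordinates act with norm $O(r^{\ell(\gamma)})$, and series act termwise.
\end{defn}

The sums with a given pattern form a Banach space with norm $\max|c_\gamma|r^{\ell(\gamma)}$. In the polynomial case $R$ is the ordinary path algebra.

We need the standard resolution of a module over a path algebra \cite{CQ}. Let $W$ be the span of the arrows and let $N'$ be admissible. The sequence
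\begin{equation}\label{eq:std}
0\to R\otimes W\otimes N'\xrightarrow{\ \iota\ }R\otimes N'\to N'\to0,
\qquad \iota(g\otimes z\otimes y)=gz\otimes y-g\otimes zy,
\end{equation}
is exact. To see this, put
$$\Delta(z_1\cdots z_l\otimes y)=\sum_{t=1}^l z_1\cdots z_{t-1}\otimes z_t\otimes z_{t+1}\cdots z_ly.$$
Outside the polynomial case, admissibility makes $\Delta$ bounded on each pattern, so it extends to series. We have $\Delta\iota=1$ and $\iota\Delta(g\otimes y)=g\otimes y-1\otimes gy$, which gives exactness.

Give the first term of \eqref{eq:std} the differential that makes $\iota$ a chain map, and let $P_R(N')$ be the cone of $\iota$. For any left dg module $N$, an $R$-linear map $\theta:R\otimes W\otimes N'\to N$ defines a derivation $g\mapsto\theta(\Delta(g\otimes-))$ from $R$ to $\Hom_\Lambda(N',N)$. Let $\Der_R(N',N)$ be the complex of these derivations. Such a derivation is freely determined by its values on the arrows. The differential is $\theta\mapsto[d,\theta]$, because $\Delta$ is a chain map.

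\begin{lemma}\label{lem:res}
The augmentation $P_R(N')\to N'$ is a quasi-isomorphism, and the complex $\Hom_R(P_R(N'),N)$ is the cocone of
$$\ad:\Hom_{\Lambda^\oplus}(N',N)\to\Der_R(N',N),\qquad \ad_f(g)=[f,g].$$
In the polynomial case, suppose that the arrows can be well ordered so that each $dz$ involves only arrows preceding $z$. Then $P_R(N')$ is K-projective.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:std} and $\iota^*f=-\ad_f$. The ordering gives a filtration of $P_R(N')$, split as a filtration of graded modules, whose successive quotients are $R\otimes N'$ and shifts of the modules $R\otimes\Lambda z\otimes N'$. These are induced from complexes over the semisimple algebra $\Lambda^\oplus$, so they are K-projective.
\end{proof}

\subsection{Stacks and twisted complexes}
Fix a finite index set $\cI$ and finite vertex sets $Q^i_0$ for $i\in\cI$.

\begin{defn}
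A \emph{dg quiver stack} consists of a dg algebra $R_I$ for each nonempty $I\subset\cI$, with a complete set of closed orthogonal idempotents $e_v$ indexed by $\bigsqcup_{i\in I}Q^i_0$, together with compatible dg homomorphisms $R_I\to R_J$ for $I\subset J$ that send $e_v$ to $e_v$. We write $R_i=R_{\{i\}}$ and $\be_i=\sum_{v\in Q_0^i}e_v$.

A \emph{morphism} from $(R'_I)$ to $(R_I)$ is a compatible family of dg homomorphisms $R_I\to R'_I$ preserving the idempotents.
\end{defn}

For a sequence $\sigma=(i_0,\dots,i_p)$ in $\cI$, let $R_\sigma$ be the algebra of its underlying set. Call $\sigma$ \emph{degenerate} if two adjacent entries are equal. To keep track of \v Cech signs, take the quiver with vertex set $\cI$ and an arrow $\epsilon_{ij}$ of degree one for every pair $(i,j)$, including $i=j$. Put
$$\epsilon_\sigma=\epsilon_{i_0i_1}\cdots\epsilon_{i_{p-1}i_p},\qquad \cd\epsilon_{ij}=-\sum_l\epsilon_{il}\epsilon_{lj},$$
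and extend $\cd$ as a derivation. We write cochains as $\sum_\sigma\epsilon_\sigma u_\sigma$, with $u_\sigma$ defined over $R_\sigma$, and apply the Koszul sign rule. This reproduces the signs of the product and of the differential $\cd$ in \cite[Section 2.1]{LNT}.

\begin{defn}
Let $E_i$ and $E_i'$ be finite sums of shifts of the right modules $e_vR_i$. Write $E_i|_\sigma$ for the base change to $R_\sigma$, and set
$$\Hom(E,E')=\prod_\sigma\epsilon_\sigma\Hom_{R_\sigma}(E_{i_p}|_\sigma,E'_{i_0}|_\sigma).$$
A \emph{twisted complex} is such an $E$ with an element $\phi\in\Hom^1(E,E)$ satisfying $\phi_{ii}=1$ and $(d+\cd)\phi+\phi^2=0$. The differential of a morphism $u$ is $(d+\cd)u+\phi'u-(-1)^{|u|}u\phi$.
\end{defn}

Twisted complexes form a dg category $\Tw$, and a morphism of stacks $\pi$ induces a dg functor $\pi^*$ by base change. We regard $E_i$ as a dg module with differential $d+\phi_i$.

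\begin{example}\label{ex:LNT}
Let $\cX=(\cA_i,G_{ij},c_{ijk})$ be a quiver algebroid stack over a cover $\{U_i\}$, as in \cite[Section 2.2]{LNT}. Its axioms are $G_{ii}=1$, $c_{iij}=c_{ijj}=1$, and
$$G_{ij}G_{jk}(a)=c_{ijk}(h_a)G_{ik}(a)c_{ijk}(t_a)^{-1},\qquad
c_{ijk}(G_{kl}v)\,c_{ikl}(v)=G_{ij}(c_{jkl}(v))\,c_{ijl}(v).$$
For $v\in Q^i_0$, $w\in Q_0^j$ and $u\in Q^k_0$ with $i,j,k\in I$, define
$$e_vA_Ie_w:=e_{G_{ij}w}\,\cA_i(U_I)\,e_v,\qquad f\cdot g:=c_{ijk}(u)^{-1}G_{ij}(g)f$$
for $f\in e_vA_Ie_w$ and $g\in e_wA_Ie_u$. The right-hand sides are computed in the conventions of \cite{LNT}. For $h\in e_uA_Ie_t$ with $t\in Q^l_0$, the axioms show that both $(f\cdot g)\cdot h$ and $f\cdot(g\cdot h)$ equal
$$\big(c_{ijk}(G_{kl}t)\,c_{ikl}(t)\big)^{-1}G_{ij}G_{jk}(h)\,G_{ij}(g)f.$$
Thus $(A_I)$ is a dg quiver stack with zero differential.

The corner $A_i(U_I):=\be_iA_I\be_i$ is $\cA_i(U_I)^\op$. The trivial path at $G_{ij}w$, viewed in $e_{G_{ij}w}A_Ie_w$, has inverse $c_{jij}(w)$. Hence $A_I\be_iA_I=A_I$, and $A_I$ is Morita equivalent to $A_i(U_I)$.

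An intertwining map $\cA_je_w\to\cA_ie_v$ in the sense of \cite{LNT} is determined by the image of $e_w$, which is an element of $e_vA_Ie_w$. Under this identification their cup product is the product above. So the twisted complexes over $(A_I)$ form a full subcategory of their $\Tw(\cX)$, and we use the same notation for it. Outside the polynomial case, we require the $\cA_i(U_I)$ to be Banach algebras, and the restriction maps and the $G_{ij}$ to be bounded.
\end{example}

\subsection{Restriction to one chart}
Filter $\Hom(E,E')$ by the \v Cech degree $p$. The maps $\phi_{ij}$ satisfy the cocycle condition up to homotopy, and $\phi_{ii}=1$. They therefore identify the groups
\begin{equation}\label{eq:H}
H(I):=H^\bullet\Hom_{R_I}(E_i|_I,E'_j|_I)
\end{equation}
for all $i,j\in I$. The first page of the spectral sequence is the \v Cech complex of $I\mapsto H(I)$. Indeed, $\cd$ supplies the inner faces, and $\phi',\phi$ supply the two outer faces.

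\begin{lemma}\label{lem:cone}
Let $C=\prod_\sigma\epsilon_\sigma C_\sigma$ be a complex whose differential is the sum of differentials on the $C_\sigma$ and of terms raising the \v Cech degree. The product runs over all sequences, or over the nondegenerate ones. Suppose that the first page is the \v Cech complex, respectively the normalized \v Cech complex, of a functor $I\mapsto H(I)$. If $H(I)\to H(I\cup\{k\})$ is bijective for all $I$, then the projection $\rho_k:C\to C_{(k)}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Identify $H(I)$ with $H(I\cup\{k\})$. The homotopy $(hu)_\sigma=u_{(k,\sigma)}$ preserves normalized cochains. It shows that the \v Cech cohomology is concentrated in degree zero, where $u\mapsto u_{(k)}$ identifies it with $H(\{k\})$. So $\rho_k$ is an isomorphism on the second page. A map of complete exhaustively filtered complexes that is an isomorphism on some page is a quasi-isomorphism \cite[Theorem 5.5.11]{Wei}.
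\end{proof}

For two charts $j,k$, the second page lies in \v Cech degrees zero and one. The spectral sequence then degenerates and converges \cite[Theorem 5.5.10]{Wei}, and we obtain the Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\cdots\to H^q\Hom(E,E')\to H^q(\{j\})\oplus H^q(\{k\})\to H^q(\{j,k\})\to\cdots.
\end{equation}

\section{Representing the Fukaya category over a dg quiver stack}\label{sec:mirror}

\subsection{Review on deformation algebras and constant elements}
We treat $\Fuk(M)$ as a $\mathbb Z$-graded, strictly unital $A_\infty$ category over $\Lambda$, with $m_0=0$ and with finite-dimensional morphism spaces. We fix homogeneous bases, whose elements we call generators. Let $\cL=\{\cL_i\}_{i\in\cI}$, where $\cL_i$ has components $L_v$ for $v\in Q_0^i$. The following is all that we use about the geometry.

\begin{assumption}\label{ass}
\begin{enumerate}
\item The only generators of $\CF(\cL_i,\cL_i)$ of degree $\leq0$ are the units $\one_v$.
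\item Fix composable generators $X_1,\dots,X_k$ with $k\geq0$. Insert among them, and at the two ends, a total of $\ell$ degree-one generators of the spaces $\CF(\cL_i,\cL_i)$. Then the coefficients $c$ of the resulting products satisfy $|c|r^\ell\to0$ as $\ell\to\infty$.
\end{enumerate}
\end{assumption}

Condition (2) is automatic for formal power series. It is also automatic over the Novikov field with $r<1$ when the structure constants lie in the Novikov ring. In the polynomial case it says that the sums are finite.

The $m_k$ have degree one on $\CF[1]$, and the units satisfy $m_2(\one,X)=X$ and $m_2(X,\one)=(-1)^{|X|}X$. A generator of $\CF(L_v,L_w)$ takes coefficients in $e_vRe_w$. A generator of $\CF(L_v,L)$ takes coefficients in $e_vR$, and we denote the resulting right module by $R\otimes\CF(\cL_i,L)$. We extend the operations by
$$m_k(f_1X_1,\dots,f_kX_k)=\pm f_1\cdots f_k\,m_k(X_1,\dots,X_k),$$
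with the Koszul sign for moving the coefficients to the left.

Let $Q^i$ be the quiver with a coordinate $x_P$ for each generator $P$ of $\CF^1(\cL_i,\cL_i)$, and put $b_i=\sum x_PP$. The deformation algebra $A_i$ of \cite{CHL-nc} is the quotient of the convergent path algebra of $Q^i$ by the closed ideal generated by the coefficients of $\sum_km_k(b_i,\dots,b_i)$. The local mirror of $L$ is the bounded complex of finitely generated projective right modules
$$\cF_i(L)=\Big(A_i\otimes\CF(\cL_i,L),\ \textstyle\sum m(b_i,\dots,b_i,-)\Big).$$

\begin{defn}
A \emph{constant element} of $\cL_i$ is a finite-dimensional left $A_i$-module $V$ that is admissible over the path algebra. We use the same name for the object $K_V$, which is $\cL_i$ with the vector space $e_vV$ on $L_v$ and with $b_i$ evaluated on $V$. Thus $\CF(K_V,L)=\cF_i(L)\otimes_{A_i}V$, and
$$\CF(K_V,K_{V'})=\bigoplus_{v,w}\Hom_\Lambda(e_wV',e_vV)\otimes_\Lambda\CF(L_v,L_w).$$
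\end{defn}

We adjoin these objects to $\Fuk(M)$. By admissibility, Assumption \ref{ass} continues to hold. The objects $(\cL',b_0)$ of \cite{LNT} are direct sums of constant elements with $\dim e_vV=1$.

\subsection{The universal solution of the gluing equation}
We combine the boundary deformations, the isomorphisms and their higher homotopies into one cochain
$$\ba=\sum_\sigma\epsilon_\sigma a_\sigma,\qquad a_\sigma\in\big(R_\sigma\otimes\CF(\cL_{i_0},\cL_{i_p})\big)^{1-p}.$$
We normalize it by $a_{ii}=-\one_{\cL_i}$, and $a_\sigma=0$ for all other degenerate $\sigma$. The \emph{gluing equation} is
\begin{equation}\label{eq:glue}
d\ba+\mu(\ba)=0,\qquad\text{where}\quad \mu(\ba):=\cd\ba+\sum_{k\geq1}m_k(\ba,\dots,\ba).
\end{equation}

A stack $\cX$ as in Example \ref{ex:LNT} is \emph{glued from $\cL$} if its charts are the $A_i$ and it carries elements $\alpha_{ij}\in A_{\{i,j\}}\otimes\CF^0(\cL_i,\cL_j)$ with $\alpha_{ii}=\one$ and
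$$m_1^b(\alpha_{ij})=0,\qquad m_2^b(\alpha_{ij},\alpha_{jl})=\alpha_{il},\qquad
m^b_p(\alpha_{i_0i_1},\dots,\alpha_{i_{p-1}i_p})=0\quad(p\geq3).$$
Here $m^b$ denotes the operations with the $b_i$ inserted. These are the equations of \cite[Section 3.3]{LNT}. They say precisely that
\begin{equation}\label{eq:aX}
\ba_\cX:=\sum_ib_i-\sum_{i,j}\epsilon_{ij}\alpha_{ij}
\end{equation}
solves \eqref{eq:glue} over $(A_I)$.

\begin{construction}\label{constr}
\begin{enumerate}
\item For each nondegenerate $\sigma=(i_0,\dots,i_p)$ and each generator $P\in\CF(L_v,L_w)$ with $v\in Q_0^{i_0}$ and $w\in Q_0^{i_p}$, take an arrow $x_{\sigma,P}$ from $v$ to $w$ of degree $1-p-|P|$. When $p=0$, omit the units. The coordinates are the arrows with $p=0$ and $|P|=1$.
\item Let $B_I$ be the convergent path algebra on the arrows with $\sigma$ in $I$. For nondegenerate $\sigma$ put $a_\sigma=\sum_Px_{\sigma,P}P$. Define $d$ on the arrows by $d\ba=-\mu(\ba)$. Set $\fX=(B_I)$ and $\Gamma_i=B_{\{i\}}$.
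\item A \emph{localization datum} $S$ consists of finite sets $S_{i,I}\subset\bigcup_{v,w}e_v\Gamma_i^0e_w$ for $i\in I$, increasing with $I$, such that $S_{i,\{i\}}=\emptyset$. For each $s\in S_{i,I}$ from $v$ to $w$, adjoin to $B_I$ auxiliary arrows $u_s,u_s'$ of degree $0$ and $h_s,h_s'$ of degree $-1$, with
$$du_s=du'_s=0,\qquad dh_s=su_s-e_v,\qquad dh'_s=u'_ss-e_w.$$
Call the result $R_I$, and set $\fX_S=(R_I)$. Thus $R_i=\Gamma_i$ and $\fX_\emptyset=\fX$.
\end{enumerate}
\end{construction}

One may also allow $s$ to run between two sets of vertices. Then $u_s,u_s',h_s,h_s'$ are matrices of arrows, and nothing below changes.

\begin{lemma}\label{lem:dg}
The $R_I$ are dg path algebras and form a dg quiver stack. Their arrows can be ordered as in Lemma \ref{lem:res}. The algebra $\Gamma_i$ lies in degrees $\leq0$, and $A_i=\Gamma_i^0/\overline{d\Gamma_i^{-1}}$.
\end{lemma}

\begin{proof}
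Consider the coefficient of $\epsilon_\sigma P$ in $\mu(\ba)$. Each of its paths contains at most $p$ arrows $x_{\tau,P'}$ with $\tau$ of positive length, and these come from a finite set. The other auxiliary arrows in the path have negative degree, and the total degree is fixed. So finitely many patterns occur. For each pattern the series converges by Assumption \ref{ass}(2).

For $d$ to be well defined, $\mu(\ba)$ must vanish in the components for which there is no arrow. Write $\ba=\ba'-\eta\one$, where $\eta=\sum_i\epsilon_{ii}$. Strict unitality gives
$$m_2(-\eta\one,fX)+m_2(fX,-\eta\one)=[\eta,f]X,$$
and hence
\begin{equation}\label{eq:norm}
\mu(\ba)=(\cd+[\eta,-])\ba'+\sum_km_k(\ba',\dots,\ba')+\sum_{i\neq l}\epsilon_{il}\epsilon_{li}\one_{\cL_i}.
\end{equation}
For $i\neq j$, the derivation $\cd+[\eta,-]$ sends $\epsilon_{ij}$ to $-\sum_{l\neq i,j}\epsilon_{il}\epsilon_{lj}$. So \eqref{eq:norm} has no degenerate components. In \v Cech degree zero, all inputs have degree $\geq1$, so all outputs have degree $\geq2$. Thus no unit occurs there, and $d$ vanishes on the coordinates.

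Put $m_1'=\cd+m_1$ and $m_k'=m_k$ for $k\geq2$. These operations satisfy the $A_\infty$ equations. Since $\ba$ has shifted degree zero,
$$d^2\ba=-d\mu(\ba)=\sum m'(\ba,\dots,d\ba,\dots,\ba)=-\sum m'(\ba,\dots,\mu(\ba),\dots,\ba)=0.$$
The formula for $dx_{\sigma,P}$ does not depend on $I$, so the inclusions $R_I\to R_J$ are dg maps.

By Assumption \ref{ass}(1), $dx_{\sigma,P}$ involves only arrows attached to shorter sequences, and arrows $x_{\sigma,P'}$ with $|P'|<|P|$. We may therefore order the arrows by $(p,|P|)$, followed by the $u$'s and then the $h$'s. Finally, the differentials of the degree $-1$ arrows of $\Gamma_i$ are, up to sign, the defining relations of $A_i$.
\end{proof}

If $\cX$ is glued from $\cL$, we take $S_{i,I}$ to consist of lifts to $\Gamma_i^0$ of the elements that are inverted in the definition of $\cA_i(U_I)$. In the polynomial case this means that $A_i(U_I)=A_i[S_{i,I}^{-1}]$.

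\begin{theorem}\label{thm:univ}
For every $S$ there is an $A_\infty$ functor $\tF:\Fuk(M)\to\Tw(\fX_S)$, obtained by base change from the one for $S=\emptyset$. If $\cX$ is glued from $\cL$, then there is a morphism $\pi:\cX\to\fX_S$ with $\pi(\ba)=\ba_\cX$ and $\cF^\cL=\pi^*\circ\tF$.
\end{theorem}

\begin{proof}
Put $\tF_i(L)=\Gamma_i\otimes\CF(\cL_i,L)$ and define
$$\phi=\sum m(\ba,\dots,\ba,-),\qquad
\tF(Y_1,\dots,Y_k)=\pm\sum m(\ba,\dots,\ba,-,Y_1,\dots,Y_k),$$
with the signs of the Yoneda functor. The components converge as in Lemma \ref{lem:dg}, and the normalization of $\ba$ gives $\phi_{ii}=1$.

Sum the $A_\infty$ equations with inputs $(\ba,\dots,\ba,Z,Y_1,\dots,Y_k)$. By \eqref{eq:glue}, the terms in which the inner operation involves only copies of $\ba$ add up to $d+\cd$ applied to the operator $\sum m(\ba,\dots,\ba,-,Y_1,\dots,Y_k)$. The terms in which it involves $Z$ are composites of two such operators. In the remaining terms it involves only the $Y$'s. For $k=0$ we obtain $(d+\cd)\phi+\phi^2=0$. For $k\geq1$ we obtain the equations of an $A_\infty$ functor.

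Define $\pi:R_I\to A_I$ by sending $x_{\sigma,P}$ to the coefficient of $\epsilon_\sigma P$ in $\ba_\cX$, sending $u_s,u_s'$ to $s^{-1}$, and sending $h_s,h_s'$ to zero. It is bounded on each pattern, so it extends to series. It annihilates the differentials of the arrows because $\mu(\ba_\cX)=0$. Substituting \eqref{eq:aX} into the formulas above gives the formulas that define $\cF^\cL$ in \cite[Section 3.4]{LNT}, written in our sign convention.
\end{proof}

The dg module $\tF_i(L)$ is filtered by the degree of the generators of $\CF(\cL_i,L)$. The filtration is finite, and its quotients are sums of shifts of the $e_v\Gamma_i$. So $\tF_i(L)$ and its $\Gamma_i$-dual are K-projective, and in particular K-flat.

\subsection{The overlaps are open in the charts}
We now compute morphisms of $R_I$-modules by Floer theory. Let $N,N'$ be left dg $B_I$-modules with $N'$ admissible, and write $N_i=\be_iN$. For $\sigma$ in $I$ put
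$$C_\sigma=\bigoplus_{v\in Q_0^{i_0},\,w\in Q_0^{i_p}}\Hom_\Lambda(e_wN',e_vN)\otimes_\Lambda\CF(L_v,L_w).$$
Let $C_I(N,N')$ be the product of the $\epsilon_\sigma C_\sigma$ over nondegenerate $\sigma$, with differential
$$\delta=d+\cd+\sum m(\ba,\dots,\ba,-,\ba,\dots,\ba).$$
The copies of $\ba$ on the left act on $N$, and those on the right act on $N'$. Outside the polynomial case, the resulting series converge in $B_I\otimes_\Lambda\End_\Lambda(N')$, so no condition on $N$ is needed. The computation leading to \eqref{eq:norm} shows that $\delta$ preserves nondegenerate cochains.

\begin{lemma}\label{lem:floer}
There is an isomorphism of complexes
$$\Hom_{B_I}(P_{B_I}(N'),N)\cong C_I(N,N'),$$
compatible with restriction to subsets of $I$. For $N=N'$ it sends the augmentation to the unit. In particular, for a constant element $V$ of $\cL_i$,
\begin{equation}\label{eq:dual}
\tF_i(K_V)\cong\Hom_{\Gamma_i}(P_{\Gamma_i}(V),\Gamma_i).
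\end{equation}
\end{lemma}

\begin{proof}
A derivation $\theta$ is freely determined by its values on the arrows, that is, by the cochain $\theta(\ba)$. The cochains obtained in this way are exactly those with no unit component in \v Cech degree zero. The missing components are the $f\one$ with $f\in\Hom_{\Lambda^\oplus}(N',N)$.

Applying $\theta$ to \eqref{eq:glue} gives
$$\theta(d\ba)=-(-1)^{|\theta|}\Big(\cd\,\theta(\ba)+\sum m(\ba,\dots,\theta(\ba),\dots,\ba)\Big).$$
Hence $\delta(\theta(\ba))=[d,\theta](\ba)$. By strict unitality,
$$\delta(f\one)=(df)\one+m_2(f\one,\ba)+m_2(\ba,f\one)=(df)\one+(-1)^{|f|}\ad_f(\ba).$$
So $C_I(N,N')$ is the cocone of $\ad$, and Lemma \ref{lem:res} applies. For \eqref{eq:dual}, take $I=\{i\}$, $N=\Gamma_i$ and $N'=V$.
\end{proof}

The following is the key statement. It expresses that the overlap is an open part of each of its charts.

\begin{prop}\label{prop:open}
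Let $i\in I$, and let $N,N'$ be left dg $R_I$-modules with $N'$ admissible. Then the restriction
\begin{equation}\label{eq:open}
\Hom_{R_I}(P_{R_I}(N'),N)\to\Hom_{\Gamma_i}(P_{\Gamma_i}(N'_i),N_i)
\end{equation}
is a quasi-isomorphism. Consequently, so is the action map
$$R_I\be_i\otimes_{\Gamma_i}P_{\Gamma_i}(N'_i)\to N'.$$
\end{prop}

\begin{proof}
We first restrict from $R_I$ to $B_I$. This restriction is surjective, and its kernel consists of the derivations that vanish on the arrows of $B_I$. For such a derivation, $\theta(dh_s)=s\,\theta(u_s)$ and $\theta(dh'_s)=\theta(u'_s)\,s$. So the kernel is a finite sum of shifted cones of the maps given by composition with $s$, on the left or on the right. The relations in Construction \ref{constr}(3) make $s$ a homotopy equivalence on both $N$ and $N'$. Hence the kernel is acyclic.

By Lemma \ref{lem:floer}, the restriction from $B_I$ to $\Gamma_i$ is the projection $C_I(N,N')\to C_{(i)}$. Filter by \v Cech degree. The cohomology of $C_\sigma$ depends only on the endpoints of $\sigma$. Put $\alpha_{jl}=-a_{jl}$, and consider $m_2(\alpha_{jl},-)$ and $m_2(-,\alpha_{jl})$ with the components of $\ba$ of \v Cech degree zero inserted. By the components of \eqref{eq:glue} in \v Cech degrees one and two, these induce maps on cohomology which, with the usual signs for composition, satisfy the cocycle condition. They are the identity for $j=l$, and the left and right maps commute by the $A_\infty$ equations. They therefore identify all the groups $H^\bullet(C_\sigma)$ compatibly. Thus the first page is the normalized \v Cech complex of a constant functor. Lemma \ref{lem:cone} now proves the first claim.

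The map \eqref{eq:open} is obtained by applying $\Hom_{R_I}(-,N)$ to the natural map
$$R_I\be_i\otimes_{\Gamma_i}P_{\Gamma_i}(N_i')\to P_{R_I}(N').$$
Since $N$ is arbitrary, the Yoneda lemma in the homotopy category shows that this map is a homotopy equivalence. Composing with the augmentation gives the second claim.
\end{proof}

The next lemma produces points of the overlap from isomorphisms in the cohomology category.

\begin{lemma}\label{lem:coh}
For $j\in I$, let $V_j$ be a constant element of $\cL_j$ on which $S_{j,I}$ acts invertibly. Suppose that the $K_{V_j}$ are isomorphic in $H^0\Fuk(M)$. Then the actions of the $\Gamma_j$ on $V=\bigoplus_jV_j$ extend to an admissible $R_I$-module structure.
\end{lemma}

\begin{proof}
We use two standard facts. The nerve of a strictly unital $A_\infty$ category, whose $p$-simplices are the strictly unital $A_\infty$ functors from the linearization of $\{0<\dots<p\}$, is a quasi-category \cite{Fao}. In a quasi-category, the simplices whose edges are invertible in the homotopy category form a Kan complex \cite{Joy}. For the nerve, the homotopy category is $H^0$.

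Let $EI$ be the contractible simplicial set whose $p$-simplices are the sequences $(i_0,\dots,i_p)$ in $I$. Fix $k\in I$. Choose isomorphisms $K_{V_k}\to K_{V_j}$ for $j\neq k$. They map the tree with edges $(k,j)$ to this Kan complex. The inclusion of the tree in $EI$ is a trivial cofibration, so the map extends to $EI$.

Up to sign conventions, the extension is a normalized family of elements $a_\sigma\in\CF^{1-p}(K_{V_{i_0}},K_{V_{i_p}})$, for $p\geq1$, which together with the $b_j$ solves \eqref{eq:glue}. Let $x_{\sigma,P}$ act by the coefficient of $P$ in $a_\sigma$. Let $u_s,u'_s$ act by $s^{-1}$, and let $h_s,h_s'$ act by zero. The differentials of all arrows then act by zero, as required.
\end{proof}

\subsection{The truncation}
Let $D_I(\Gamma_i)\subset D(\Gamma_i)$ be the full subcategory of modules on whose cohomology $S_{i,I}$ acts invertibly.

\begin{theorem}\label{thm:trunc}
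In the polynomial case, let $\cX$ be glued from $\cL$. For each $i\in I$, the functor $N\mapsto N_i$ is an equivalence $D(R_I)\to D_I(\Gamma_i)$. Moreover $H^{>0}(R_I)=0$, and $\pi$ induces an isomorphism $H^0(R_I)\cong A_I$.
\end{theorem}

\begin{proof}
The functor lands in $D_I(\Gamma_i)$. It is fully faithful by Lemmas \ref{lem:res} and \ref{lem:dg} and Proposition \ref{prop:open}. It preserves cones, sums and products, so its essential image is closed under these operations.

Since $\Gamma_i$ lies in degrees $\leq0$, modules have canonical truncations, and these preserve $D_I(\Gamma_i)$. An object of $D_I(\Gamma_i)$ concentrated in degree zero is an $A_i(U_I)$-module. By the Morita equivalence of Example \ref{ex:LNT}, it has the form $\be_iN$ for an $A_I$-module $N$. Regarding $N$ as an $R_I$-module through $\pi$, we see that this object is in the image. So is every object with bounded cohomology. An object $T$ that is bounded above is the homotopy limit of the $\tau_{\geq-l}T$. An arbitrary $T$ is the homotopy colimit of the $\tau_{\leq l}T$. This proves the equivalence.

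The same argument shows that if the cohomology of $N_i$ lies in an interval of degrees, then the cohomology of $N$ lies in that interval. For a bounded interval, $N$ is an iterated extension of $A_I$-modules placed in those degrees. For a half-line, pass to the homotopy limit or colimit, noting that the cohomology of the tower stabilizes in each degree.

Lift the truncation triangle of $\be_iR_I$ to a triangle $N'\to R_I\to N''$ in $D(R_I)$. By the previous paragraph, $N'$ lies in degrees $\leq0$ and $N''$ lies in degrees $\geq1$. Since $\Hom(R_I,N'')=H^0(N'')=0$, the module $R_I$ is a summand of $N'$. Thus $H^{>0}(R_I)=0$.

It follows that the $H^0(R_I)$-modules form a full subcategory of $D(R_I)$. Consider the functors
$$A_I\text{-Mod}\longrightarrow H^0(R_I)\text{-Mod}\longrightarrow A_i(U_I)\text{-Mod}.$$
The second is fully faithful, and the composite is an equivalence. So restriction along $H^0(\pi)$ is an equivalence. A ring is the endomorphism ring of the forgetful functor on its modules, and hence $H^0(\pi)$ is an isomorphism.
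\end{proof}

\subsection{Bijectivity of the mirror functor}
We return to general coefficients and an arbitrary $S$. In this subsection, $H(I)$ is the group \eqref{eq:H} for $E=\tF(K)$ and $E'=\tF(L)$. The functor induces maps $\HF^\bullet(K,L)\to H(I)$ that are compatible with restriction.

\begin{prop}\label{prop:local}
Let $V$ be a finite-dimensional admissible $R_I$-module in degree zero. Let $i\in I$ and $K=K_{V_i}$. Then $\HF^\bullet(K,L)\to H(I)$ is bijective for every $L$.
\end{prop}

\begin{proof}
As a graded module, $P=P_{\Gamma_i}(V_i)$ is finitely generated and projective. By \eqref{eq:dual}, $H(I)$ is therefore the cohomology of
$$\tF_i(L)\otimes_{\Gamma_i}\be_iR_I\be_i\otimes_{\Gamma_i}P.$$
By Proposition \ref{prop:open} and K-flatness, the action map gives a quasi-isomorphism $\Psi$ from this complex to $\tF_i(L)\otimes_{\Gamma_i}V_i=\CF(K,L)$.

The augmentation of $P$ corresponds to $\one_K$ by Lemma \ref{lem:floer}. So for a module map $u$ we have $\Psi(u)=(u\otimes_{R_I}V)(\one_K)$. In particular,
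$$\Psi(\tF(Y))=\pm m_2(\one_K,Y)=\pm Y.$$
Thus, up to sign, $\tF$ is a right inverse of a quasi-isomorphism.
\end{proof}

\begin{lemma}\label{lem:nak}
If $\cF_l(K)$ is acyclic, then $\tF_l(K)$ is contractible.
\end{lemma}

\begin{proof}
The complex $\cF_l(K)$ is bounded and projective, so it has a contraction. Lift it to a matrix $h$ over $\Gamma_l^0$. Let $\partial$ be the differential of $\tF_l(K)$. The endomorphism $[\partial,h]$ is block triangular for the filtration by degree of generators. Its diagonal part is $1+\nu$, where $\nu$ has entries in $\overline{d\Gamma_l^{-1}}$.

For a block diagonal matrix $\xi$ over $\Gamma_l^{-1}$, the diagonal part of $[\partial,\xi]$ is $d\xi$. Choose $\xi$ with $\|\nu-d\xi\|<1$. Then $[\partial,h-\xi]$ has invertible diagonal part, so it is an automorphism. It is also null-homotopic, and the claim follows.
\end{proof}

\begin{defn}\label{def:sep}
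A constant element $K$ is \emph{separated} in $\fX_S$ if there is a nonempty set $J\subset\cI$ with the following properties.
\begin{enumerate}
\item For $j\in J$, $K$ is isomorphic to a constant element $K_{V_j}$ of $\cL_j$ such that $S_{j,J}$ acts invertibly on $V_j$.
\item For $l\notin J$, the complex $\cF_l(K)$ is acyclic.
\end{enumerate}
\end{defn}

One should think of $J$ as the set of charts that contain $K$. The definition involves only the underived Floer complexes.

\begin{theorem}\label{thm:bij}
Let $L$ be any object of $\Fuk(M)$.
\begin{enumerate}
\item For every constant element $K$ of $\cL_k$, the map $\rho_k\circ\tF$ is bijective on $\HF^\bullet(K,L)$. Hence
$$H^\bullet\Hom_{\fX_S}(\tF(K),\tF(L))\cong\HF^\bullet(K,L)\oplus H^\bullet(\ker\rho_k).$$
\item If $K$ is split-generated by separated constant elements, then $\tF$ is bijective on $\HF^\bullet(K,L)$.
\item In the polynomial case, suppose that $S$ comes from a stack $\cX$ glued from $\cL$, in which some $U_k$ is the whole base. Then $\tF$ is bijective on $\HF^\bullet(K,L)$ for every $K$ split-generated by constant elements.
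\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:local} for $I=\{k\}$, together with the surjectivity of $\rho_k$.

An $A_\infty$ functor extends to split-closed triangulated envelopes. The objects $K$ for which it is bijective on $\HF^\bullet(K,L)$ are closed under shifts, cones and summands. So in (2) and (3) it suffices to treat the given generators.

For (2), let $K$ be separated and fix $k\in J$. If $I\not\subset J$, then $H(I)=H(I\cup\{k\})=0$ by Lemma \ref{lem:nak}. If $I\subset J$, then Lemma \ref{lem:coh} and Proposition \ref{prop:local} show that $\HF^\bullet(K,L)$ maps bijectively to both $H(I)$ and $H(I\cup\{k\})$. In either case $H(I)\to H(I\cup\{k\})$ is bijective. By Lemma \ref{lem:cone}, $\rho_k$ is a quasi-isomorphism, and (1) finishes the proof.

For (3), we have $A_j(U_{I\cup\{k\}})=A_j(U_I)$ for $j\in I$. By Theorem \ref{thm:trunc}, restriction $D(R_{I\cup\{k\}})\to D(R_I)$ is an equivalence. So is its left adjoint, which is base change. Applying this to the duals of $\tF_j(K)|_I$ and $\tF_j(L)|_I$ gives $H(I)\cong H(I\cup\{k\})$. Thus $\rho_k$ is again a quasi-isomorphism. Finally, a constant element of $\cL_j$ is a module over $A_j=A_j(U_{jk})$. It extends to a finite-dimensional $A_{\{j,k\}}$-module, and $\alpha_{jk}$ then identifies it with a constant element of $\cL_k$. So (1) applies.
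\end{proof}

The next corollary has the hypothesis that one expects for the fibers of a Lagrangian fibration.

\begin{corollary}
Suppose that every simple $A_j$-module is a constant element. Suppose also that any two simple constant elements are either isomorphic in $H^0\Fuk(M)$ or have zero Floer cohomology. Then $\tF:\Fuk(M)\to\Tw(\fX)$ is bijective on $\HF^\bullet(K,L)$ for all $L$ and all $K$ split-generated by constant elements.
\end{corollary}

\begin{proof}
Let $K$ be a simple constant element. Let $J$ be the set of $j$ such that $K$ is isomorphic to a constant element of $\cL_j$. Suppose that $\cF_l(K)$ is not acyclic. The top nonzero cohomology of its dual $\cF_l(K)^*$ is finitely generated, so it has a simple quotient $V'$. Then $\CF(K_{V'},K)=\Hom_{A_l}(\cF_l(K)^*,V')$ is not acyclic, and hence $l\in J$. So $K$ is separated.

For a general constant element $V$, a composition series makes the bounding cochain block triangular. It thus presents $K_V$ as an iterated cone of simple constant elements, and Theorem \ref{thm:bij}(2) applies.
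\end{proof}

\section{The underived mirror functor}\label{sec:under}

In this section $\cX$ is glued from $\cL$, and we study the original functor $\cF=\cF^\cL$. The groups $H(I)$ now refer to $\cF(K)$ and $\cF(L)$.

\subsection{The cokernel}
For a constant element $V$ of $\cL_k$, put
$$\bar P(V)=A_k\otimes_{\Gamma_k}P_{\Gamma_k}(V),\qquad D_V=\ker\big(\bar P(V)\to V\big).$$
By \eqref{eq:dual}, $\bar P(V)$ is the $A_k$-dual of $\cF_k(K_V)$. We call $D_V$ the \emph{local defect}.

\begin{theorem}\label{thm:coker}
Let $K=K_V$ be a constant element of $\cL_k$, and let $L$ be any object. Then $\cF$ is injective on $\HF^\bullet(K,L)$, and its cokernel $T^\bullet$ fits into an exact sequence
$$\cdots\to H^q(\ker\rho_k)\to T^q\to H^q\big(\cF_k(L)\otimes_{A_k}D_V\big)\to H^{q+1}(\ker\rho_k)\to\cdots.$$
In the polynomial case, $T^\bullet=0$ if $K$ is separated, the localizations $A_j\to A_j(U_I)$ are flat on both sides, and $D_{V_j}$ is acyclic for all $j\in J$.
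\end{theorem}

\begin{proof}
Let $\Psi$ be the composite of the two surjections
$$\Hom_\cX(\cF(K),\cF(L))\xrightarrow{\rho_k}\cF_k(L)\otimes_{A_k}\bar P(V)\to\cF_k(L)\otimes_{A_k}V.$$
As in Proposition \ref{prop:local}, $\Psi\circ\cF=\pm1$. So $T^\bullet=H^\bullet(\ker\Psi)$. The kernel of the second surjection is $\cF_k(L)\otimes_{A_k}D_V$, which gives the exact sequence.

Under the additional hypotheses, let $j\in I\subset J$. Then $A_j(U_I)\otimes_{A_j}\bar P(V_j)$ resolves $A_j(U_I)\otimes_{A_j}V_j=V_j$. So $\HF^\bullet(K,L)\to H(I)$ is bijective, as in Proposition \ref{prop:local}. For $I\not\subset J$ we have $H(I)=0$. Lemma \ref{lem:cone}, applied to any index in $J$, completes the proof.
\end{proof}

From now on we work in the polynomial case. Then $\bar P(V)$ and $D_V$ make sense for every $A_k$-module $V$. When only one chart is involved, we drop its index.

\begin{lemma}\label{lem:amp}
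Let $m\geq1$, and suppose that $H^q(\Gamma)=0$ for $-m<q<0$. Then for every $A$-module $V$ we have $H^q(D_V)=0$ for $q\geq-m$, and
$$H^{-m-1}(D_V)\cong H^{-m}(\Gamma)\otimes_AV$$
naturally in $V$. In particular, $H^0\bar P(V)=V$ and $H^{-1}\bar P(V)=0$ always hold.
\end{lemma}

\begin{proof}
Let $\mathfrak j=\ker(\Gamma\to A)$ and $P=P_\Gamma(V)$. The sequence $0\to\mathfrak j\otimes_\Gamma P\to P\to\bar P(V)\to0$ is exact, and $P\to V$ is a quasi-isomorphism. Hence $D_V\simeq(\mathfrak j\otimes_\Gamma^{\mathbf L}V)[1]$. The cohomology of $\mathfrak j$ lies in degrees $\leq-m$, and $H^{-m}(\mathfrak j)=H^{-m}(\Gamma)$. The claim follows from right exactness of the derived tensor product over $\Gamma$.
\end{proof}

\subsection{A necessary and sufficient condition}

\begin{prop}\label{prop:one}
Suppose that $\cL$ has one member, and that $A$ is a finite module over a finitely generated central subalgebra $Z$. The following are equivalent.
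\begin{enumerate}
\item[(a)] $\cF$ is bijective on $\HF^\bullet(K_V,K_{V'})$ for all constant elements $V,V'$.
\item[(b)] $D_V$ is acyclic for every constant element $V$.
\item[(c)] $H^{<0}(\Gamma)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
With one chart, $\rho_k$ is a quasi-isomorphism by Lemma \ref{lem:cone}. Lemma \ref{lem:amp} and Theorem \ref{thm:coker} give (c)$\Rightarrow$(b)$\Rightarrow$(a).

Assume (a). By Theorem \ref{thm:coker} and \eqref{eq:dual}, the complex
$$\cF(K_{V'})\otimes_AD_V=\Hom_\Gamma(P_\Gamma(V'),D_V)=\RHom_\Gamma(V',D_V)$$
is acyclic for every constant element $V'$. Suppose that $D_V$ is not acyclic. It is a bounded complex of finite $Z$-modules. Choose a maximal ideal $\mathfrak m\subset Z$ in the support of its top cohomology. Let $D'$ be the tensor product over $Z$ of $D_V$ with the Koszul complex on generators of $\mathfrak m$. The cohomology of $D'$ is nonzero by Nakayama's lemma. It is finitely generated and killed by $\mathfrak m$, so it is finite-dimensional.

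Since $D'$ is an iterated cone of copies of $D_V$, we still have $\RHom_\Gamma(V',D')=0$ for all $V'$. Take $V'=H^a(D')$, the lowest nonzero cohomology. The truncation map $V'[-a]\to D'$ is nonzero, a contradiction. This proves (b).

Assume (b), and suppose that $m\geq1$ is minimal with $Y=H^{-m}(\Gamma)\neq0$. Lemma \ref{lem:amp} for the module $A$ identifies $Y$ with $H^{-m-1}\bar P(A)$. The terms of $\bar P(A)$ are finitely generated $A$-bimodules, so $Y$ is finite over $Z\otimes_\Lambda Z$. Choose a maximal ideal $\mathfrak n$ of this ring with $Y/\mathfrak nY\neq0$. Let $\mathfrak m$ be its intersection with the right-hand copy of $Z$, which has finite codimension. Then $V=A/\mathfrak mA$ is a constant element, and $Y\otimes_AV$ surjects onto $Y/\mathfrak nY$. By Lemma \ref{lem:amp}, this contradicts (b).
\end{proof}

Call $\cX$ \emph{central} if each $A_j$ is a finite module over a finitely generated central subalgebra $Z_j$, and there are elements $f_{jk}\in Z_j$ with $f_{jj}=1$ and
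$$A_j(U_I)=A_j[f_{jk}^{-1}:k\in I].$$
A simple $A_j$-module is then finite-dimensional, and $f_{jk}$ acts on it either invertibly or by zero. In the second case we say that it lies \emph{outside} $U_k$. For $\cL'\subset\cL$, let $\cF^{\cL'}$ be the functor obtained by keeping only the charts in $\cL'$.

\begin{theorem}\label{thm:iff}
For a central $\cX$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every $\cL'\subset\cL$, the functor $\cF^{\cL'}$ is bijective on $\HF^\bullet(K,L)$ for all $L$ and all $K$ split-generated by constant elements of $\cL'$.
\item[(b)] The same holds when $\cL'$ has at most two members and $K,L$ are constant elements of $\cL'$.
\item[(c)] $H^{<0}(\Gamma_k)=0$ for all $k$. Moreover, $\HF^\bullet(K_{V'},K)=0$ whenever $K$ is a constant element of some $\cL_k$ and $V'$ is a simple constant element of some $\cL_j$ outside $U_k$.
\end{enumerate}
\end{theorem}

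\begin{proof}
Let $K$ be a constant element of $\cL_k$, and write $f=f_{jk}$. The cone of $f$ on $\cF_j(K)$ is a bounded complex of finitely generated projective modules. By looking at the top cohomology of its dual, we see that it is acyclic if and only if its tensor product with every simple module $V'$ is acyclic. That tensor product is the cone of $f$ on $\CF(K_{V'},K)$. So the vanishing condition in (c), for this $K$ and $j$, is equivalent to the statement
\begin{equation}\label{eq:f}
f_{jk}\text{ acts on }\cF_j(K)\text{ by a homotopy equivalence.}
\end{equation}
For $j\in I$, the group $H(I)$ is the localization of $H(\{j\})$ at the elements $f_{jl}$ with $l\in I$.

Assume (c). By \eqref{eq:f}, the map $H(I)\to H(I\cup\{k\})$ is bijective for all $I$ and $L$. So $\ker\rho_k$ is acyclic for every subcollection containing $\cL_k$, by Lemma \ref{lem:cone}. The local defects are acyclic by Lemma \ref{lem:amp}. Theorem \ref{thm:coker} gives (a) for constant elements, and hence for the objects they split-generate. Clearly (a) implies (b).

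Assume (b). Proposition \ref{prop:one} gives $H^{<0}(\Gamma_k)=0$. Now take $L=K$ and $\cL'=\{\cL_j,\cL_k\}$. The functors for $\cL'$ and for $\{\cL_k\}$ are both bijective on $\HF^\bullet(K,K)$, so $\rho_k$ is a quasi-isomorphism. By \eqref{eq:MV}, the map
$$H(\{j\})\to H(\{j,k\})=H(\{j\})[f^{-1}]$$
is then bijective. So $f$ is invertible in $H(\{j\})=H^\bullet\End(\cF_j(K))$. This is \eqref{eq:f}.
\end{proof}

\subsection{Lagrangians of dimension at most three}
In low dimensions, Poincar\'e duality computes the local defect from $A$ alone. The argument is analogous to the classical criterion for a closed three-manifold to be aspherical. We say that $\CF(\cL_k,\cL_k)$ is \emph{cyclic of dimension $n$} if it has a nondegenerate graded symmetric pairing of degree $-n$ for which the forms $\langle m_l(X_1,\dots,X_l),X_0\rangle$ are cyclically invariant, with Koszul signs.

\begin{theorem}\label{thm:low}
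Suppose that $\CF(\cL_k,\cL_k)$ is cyclic of dimension $n\leq3$, and write $A=A_k$. For every constant element $V$, the cohomology of $D_V$ is given by
$$H^{q-n}(D_V)\cong\Ext^q_{A^\op}(V^\vee,A)\qquad(0\leq q\leq n-2),$$
and it vanishes in all other degrees.

In particular, if these $\Ext$ groups vanish in every chart containing a separated constant element $K$, and the localizations are flat, then $\cF^\cL$ is bijective on $\HF^\bullet(K,L)$ for all $L$.
\end{theorem}

\begin{proof}
By Assumption \ref{ass}(1) and nondegeneracy, the generators lie in degrees $[0,n]$. So $\bar P(V)$ lies in degrees $[-n,0]$. By Lemma \ref{lem:amp}, $H^p(D_V)$ equals $H^p\bar P(V)$ for $p\leq-2$, and vanishes otherwise.

Let $C=\CF(K_V,(\cL_k,b_k))$ be the Floer complex with the universal deformation in the second argument. It is a complex of projective left $A$-modules. Pair it with $\cF_k(K_V)$ by
$$(f\otimes y\otimes Y,\ g\otimes\lambda\otimes X)\longmapsto\lambda(y)\,\langle Y,X\rangle\,fg,$$
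where $f,g\in A$, $y\in V$ and $\lambda\in V^\vee$. This pairing is perfect. The differential of $C$ inserts $b_k|_V$ before $Y$ and $b_k$ after it. The differential of $\cF_k(K_V)$ inserts $b_k$ before $X$ and $b_k|_V$ after it. These insertions give the same cyclic words, so the two differentials are adjoint. Hence $\bar P(V)\cong C[n]$.

Now apply Lemmas \ref{lem:floer} and \ref{lem:amp} to the opposite $A_\infty$ category. They give $C\cong\Hom_{A^\op}(\bar P',A)$, where $\bar P'$ is a complex of projective right modules in degrees $\leq0$ with $H^0\bar P'=V^\vee$ and $H^{-1}\bar P'=0$. Its terms in degrees $0,-1,-2$ begin a projective resolution of $V^\vee$. So $H^q(C)=\Ext^q_{A^\op}(V^\vee,A)$ for $q=0,1$. Since $n-2\leq1$, this covers all the required degrees. The last claim follows from Theorem \ref{thm:coker}.
\end{proof}

Thus curves have no local defect. For surfaces, all local defects vanish exactly when $A$ has no nonzero finite-dimensional right ideal.

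\subsection{Examples showing that the hypotheses are needed}

\begin{example}[The derived structure]\label{ex:sphere}
Let $\cX$ be glued from $\cL$. Tensor the category with $H^\bullet(S^m)$, where $m\geq2$. This is the algebraic model for replacing each $L$ by $L\times S^m\subset M\times T^*S^m$. The algebras $A_i$, the stack $\cX$ and the notion of separatedness do not change, while each $\cF(L)$ is replaced by $\cF(L)\oplus\cF(L)[-m]$.

Let $K$ be a constant element, and let $h>0$ be the original dimension of $\HF^\bullet(K,L)$. The new Floer cohomology has dimension $2h$. By injectivity of the original functor, the new morphism space over $\cX$ has dimension at least $4h$. So $\cF$ is not surjective. If $K$ is separated, then $\tF$ is bijective by Theorem \ref{thm:bij}.
\end{example}

\begin{example}[Separatedness]\label{ex:two}
Let $\cL_1,\cL_2$ be the core spheres in the plumbing of two copies of $T^*S^n$, where $n\geq2$. Grade them so that their intersection point gives generators of degrees $1$ and $n-1$. Then $\Gamma_i=\Lambda[t]$, with $|t|=1-n$ and $d=0$.

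All generators other than the units have positive degree. So only the last term of \eqref{eq:norm} contributes to the unit component for $\sigma=(1,2,1)$. This gives $dx_{(1,2,1),\one}=\pm\be_1$, and similarly $\be_2$ is exact. Thus $B_{\{1,2\}}$ is acyclic. By Theorem \ref{thm:univ}, every stack glued from this collection has the zero algebra on its overlap.

The module $\tF_2(\cL_1)$ is free of rank one over $\Gamma_2$. By \eqref{eq:MV} and Theorem \ref{thm:bij}(1),
$$H^\bullet\End_{\fX}(\tF(\cL_1))\cong\HF^\bullet(\cL_1,\cL_1)\oplus\Lambda[t].$$
So separatedness cannot be dropped from Theorem \ref{thm:main}(3).
\end{example}

\begin{example}[The dimension bound]\label{ex:four}
For $n\geq4$, regard the cohomology rings of $T^n$ and of $T^n\#(S^2\times S^{n-2})$ as cyclic $A_\infty$ algebras with no higher products. Both satisfy Assumption \ref{ass}, and both have deformation algebra $\Lambda[x_1,\dots,x_n]$. Let $V$ be the origin. For the first ring, $\bar P(V)$ is the Koszul resolution of $V$, so $D_V$ is acyclic. For the second, $\bar P(V)$ has two further free summands with zero differential, in degrees $-2$ and $2-n$. So for $n\geq4$ the pair $(A,V)$ does not determine whether the local defect vanishes.
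\end{example}

\end{document}
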